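\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}_{\delta,R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\co}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\stein}{Stein}

\title{A short proof of the doubly composite Chernoff--Stein lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lami's doubly composite Chernoff--Stein lemma determines the Stein exponent
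between two families of correlated distributions over a finite alphabet. We give
a short proof of the full statement by constructing the test. Take the likelihood
ratio between an i.i.d.\ distribution and its closest point in the convex hull of
the alternative hypothesis, and average it over a little noise. The result has
mean at most one under every alternative, so Markov's inequality controls the
type~II error. Its logarithm has bounded differences, so McDiarmid's inequality
controls the type~I error. By compactness, finitely many such tests cover the
whole null hypothesis. The argument uses no minimax theorem, smooth entropy,
blurring lemma or entropy continuity bound.
\end{abstract}

\section{Introduction}

\subsection{Background}

When $P^{\otimes n}$ is tested against $Q^{\otimes n}$ with a small type~I error,
the best type~II error decays at the rate $D(P\|Q)$~\cite{Chernoff}. The usual
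proof thresholds the log-likelihood ratio, which concentrates because it is a sum
of independent terms. If the hypotheses are sets of correlated distributions, it
is not clear which ratio to use, nor why it should concentrate.

Lami~\cite[Theorem~2]{Lami} nevertheless found the rate in this setting, under
mild assumptions. His proof is by contradiction. A minimax theorem and a duality
relation turn the problem into one about the smooth max-relative entropy. An
estimate on Hamming neighbourhoods then leads to a `symbol-by-symbol blurring
lemma', which is combined with asymptotic continuity to give a
`meta-lemma'~\cite[Lemmas~10, 13, 8 and~3]{Lami}. The second half of the theorem
uses the meta-lemma again, together with a superadditivity
inequality~\cite[Lemma~17 and Proposition~18]{Lami}.

\subsection{Contribution}

We show that the likelihood-ratio proof still works, once the ratio is suitably
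chosen and smoothed (Lemma~\ref{lem:key}). The smoothed log-ratio is not a sum of
independent terms, but it has bounded differences. This makes it concentrate, and
also makes it insensitive to small changes in the type of the data
(Lemma~\ref{lem:types}). A finite cover of the probability simplex then gives the
first half of the theorem. The second half follows from a one-line induction
(Lemma~\ref{lem:stability}).

No result of~\cite{Lami} is used. Besides elementary convexity and data
processing, we rely only on the two textbook inequalities stated in
Section~\ref{sec:prelim}. The whole proof is in Section~\ref{sec:proof}.

\subsection{General setting}

Let $\XX$ be a finite alphabet and $\PP(\XX)$ the set of probability
distributions on it. Logarithms are natural. The null and alternative hypotheses
are sequences $\RR=(\RR_n)_n$ and $\SS=(\SS_n)_n$ of non-empty sets
$\RR_n,\SS_n\subseteq\PP(\XX^n)$. A test is a function $A:\XX^n\to[0,1]$, giving
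the probability of accepting the null hypothesis; a subset of $\XX^n$ is
identified with its indicator function. The type~I and type~II errors of $A$ are
\[
\alpha_n(A)\coloneqq\sup_{P_n\in\RR_n}\E_{P_n}[1-A]\,,\qquad
\beta_n(A)\coloneqq\sup_{Q_n\in\SS_n}\E_{Q_n}[A]\,.
\]
With $\beta_\e(\RR_n\|\SS_n)\coloneqq\inf\{\beta_n(A):\alpha_n(A)\le\e\}$, the
\emph{Stein exponent} is
\[
\stein(\RR\|\SS)\coloneqq\lim_{\e\to0^+}\liminf_{n\to\infty}
\Big\{-\frac1n\log\beta_\e(\RR_n\|\SS_n)\Big\}.
\]
We write $D(P\|Q)\coloneqq\sum_xP(x)\log\frac{P(x)}{Q(x)}$ for the relative
entropy. A set in the second argument stands for the infimum over that set, and
\[
D^\infty(P\|\co(\SS))\coloneqq\liminf_{n\to\infty}\frac1n\,
D\big(P^{\otimes n}\,\big\|\,\co(\SS_n)\big)\,.
\]

\subsection{Prior results}

The theorem we prove, its axioms, and the idea of exploiting independent noise on
each symbol all come from~\cite{Lami}. We know of no other proof of the full
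statement. The related work, and the ideas we borrow, are as follows.

\begin{enumerate}[(A)]
\item The generalised quantum Stein's lemma~\cite{BP}, which concerns an i.i.d.\
null hypothesis, was proved in~\cite{HY,GQSL}; a short recent proof is
in~\cite{Gao}. It was extended to almost i.i.d.\ null hypotheses
in~\cite{MSR,GLHL}. These results assume that the alternative hypothesis is
closed under tensor products, which is not available here. Our
Lemma~\ref{lem:types} is close in spirit to the robustness in Wasserstein
distance studied in~\cite{GLHL}. Another proof of the quantum lemma appears
in~\cite{SS}, a work built on variational formulas that, like~\eqref{eq:g} below,
involve the logarithm of an adjoint channel applied to a positive operator.

\item The closest point to a given distribution in a convex set is known as its
reverse information projection. The associated likelihood ratio has mean at most
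one throughout that set~\cite{Li}, a basic fact in the theory of
e-variables~\cite{GHK,LRR}. We reprove it in~\eqref{eq:first_order}.

\item Polyanskiy and Verd\'u~\cite{PV} and Polyanskiy and Wu~\cite{PW} used the
fact that the logarithm of the output distribution of a noisy memoryless channel
is Lipschitz in the Hamming distance. Liu, van Handel and Verd\'u~\cite{LHV}
proved converse bounds by smoothing a test with noise instead of enlarging it to
a Hamming neighbourhood. Our key step is to apply such a smoothing to the ratio
in~(B), in order to prove achievability.

\item Conditioning on one measured symbol at a time, as we do in
Lemma~\ref{lem:stability}, goes back to Piani~\cite{Piani}; see also~\cite{BHLP}.
The product used in that lemma is modelled on the standard betting
supermartingale.
\end{enumerate}

\section{Main result}

\subsection{Axioms}

For $R\in\PP(\XX)$ and $\delta\in[0,1]$, let $\DD$ be the channel on $\XX$ with
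transition probabilities
\[
\DD(y|x)\coloneqq(1-\delta)\,\mathbf 1\{y=x\}+\delta R(y)\,.
\]
The \emph{type} $V_{x^n}\in\PP(\XX)$ of a string $x^n$ is its empirical
distribution. The following properties of a sequence $\FF=(\FF_n)_n$ of sets
$\FF_n\subseteq\PP(\XX^n)$ are labelled as in~\cite{Lami}.

\begin{description}
\item[Axiom I.] For some $R\in\PP(\XX)$, every $Q_n\in\FF_n$ is supported in
$\supp(R)^n$ and satisfies $\DD^{\otimes n}(Q_n)\in\FF_n$ for all
$\delta\in[0,1]$. We put $c\coloneqq\min_{x\in\supp(R)}R(x)>0$.

\item[Axiom II.] If $Q\in\FF_1$, then $Q^{\otimes n}\in\FF_n$ for all $n$.

\item[Axiom III.] Permuting the $n$ symbols maps $\FF_n$ into itself.

\item[Axiom III+.] Permuting the $n$ symbols fixes every element of $\FF_n$.

\item[Axiom IV (type stability).] A distribution $P\in\PP(\XX)$ belongs to
$\FF_1$ whenever there is $K>0$ such that, for each $\delta>0$, infinitely many
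$n$ satisfy
\[
\sup_{Q_n\in\FF_n}\ \Pr_{X^n\sim Q_n}
\big\{\tfrac12\|V_{X^n}-P\|_1\le\delta\big\}\ge n^{-K}.
\]

\item[Axiom V.] There is a channel $W$ from $\XX$ to a finite alphabet $\YY$,
whose matrix $(W(y|x))_{x,y}$ has rank $|\XX|$, with the following property. If
$n\ge2$, $X^n\sim Q_n\in\FF_n$, and $Y_n$ is the output of $W$ on input $X_n$,
then the law of $X^{n-1}$ given $Y_n=y$ lies in $\FF_{n-1}$, for each $y$ of
positive probability.
\end{description}

\subsection{The doubly composite Chernoff--Stein lemma}

\begin{thm}[{Lami~\cite[Theorem~2]{Lami}}]\label{thm:main}
Suppose that
\begin{enumerate}
\item[(a)] $\RR$ obeys Axioms~II and~IV, and $\RR_1$ is closed;
\item[(b)] $\SS$ obeys Axiom~I;
\item[(c)] $\RR$ obeys Axiom~III+, or $\SS$ obeys Axiom~III.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\stein(\RR\|\SS)=\inf_{P\in\RR_1}D^\infty(P\|\co(\SS))\,.
\end{equation}
The same conclusion holds if (a) and (c) are replaced by
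\begin{enumerate}
\item[(a$'$)] $\RR$ obeys Axioms~I, II and~V, each $\RR_n$ is convex, and $\RR_1$
is closed;
\item[(c$'$)] $\RR$ obeys Axiom~III+, or $\RR$ and $\SS$ both obey Axiom~III.
\end{enumerate}
\end{thm}

\section{Preliminary considerations}\label{sec:prelim}

Let $\TT_n$ be the set of types of strings in $\XX^n$. For $V\in\TT_n$, let
$T_{n,V}$ be the set of strings of type $V$. The distribution $V^{\otimes n}$ is
constant on $T_{n,V}$, and~\cite[Lemma~2.3]{CK}
\begin{equation}\label{eq:type_bound}
V^{\otimes n}(T_{n,V})\ge(n+1)^{-|\XX|}.
\end{equation}

A function $g:\XX^n\to\R$ is \emph{$L$-Lipschitz}, where $L>0$, if changing one
symbol of its argument changes its value by at most $L$. McDiarmid's
inequality~\cite{McDiarmid} says that, for such a function, any $V\in\PP(\XX)$
and any $s>0$,
\begin{equation}\label{eq:mcdiarmid}
V^{\otimes n}\big\{g\le\E_{V^{\otimes n}}[g]-s\big\}
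\le\exp\Big(-\frac{2s^2}{nL^2}\Big).
\end{equation}

\section{Proof of the main result}\label{sec:proof}

\subsection{A key tool: the smoothed likelihood ratio}

The following function will play the role of the log-likelihood ratio.

\begin{lemma}\label{lem:key}
Let $\SS$ obey Axiom~I, let $P\in\PP(\XX)$ satisfy $\supp(P)\subseteq\supp(R)$,
and let $\delta\in(0,1)$. For every $n$ there is a function $g_n:\XX^n\to\R$ such
that
\begin{enumerate}[(a)]
\item $\E_{Q_n}[e^{g_n}]\le1$ for all $Q_n\in\SS_n$;
\item $\E_{P^{\otimes n}}[g_n]\ge D(P^{\otimes n}\|\co(\SS_n))+n\log(1-\delta)$;
\item $g_n$ is $L$-Lipschitz, with $L\coloneqq\log\frac1{c\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $Q\mapsto D(P^{\otimes n}\|Q)\in[0,\infty]$ is continuous, so its infimum
over $\co(\SS_n)$ is attained at some $Q^*$ in the closure of this set. The
infimum is finite, since Axiom~I with $\delta=1$ gives $R^{\otimes n}\in\SS_n$.
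We can therefore set $f\coloneqq P^{\otimes n}/Q^*$ on $\supp(P)^n$, and
$f\coloneqq0$ elsewhere. By the minimality of $Q^*$, every $Q_n\in\SS_n$
satisfies
\begin{equation}\label{eq:first_order}
0\le\frac{\mathrm d}{\mathrm dt}\,
D\big(P^{\otimes n}\,\big\|\,(1-t)Q^*+tQ_n\big)\Big|_{t=0^+}
=1-\E_{Q_n}[f]\,.
\end{equation}
Now define
\begin{equation}\label{eq:g}
g_n(x^n)\coloneqq\log\sum_{y^n\in\supp(P)^n}f(y^n)\prod_{i=1}^n\DD(y_i|x_i)\,.
\end{equation}
Each factor $\DD(y_i|x_i)$ in this sum lies in $[c\delta,1]$, because
$y_i\in\supp(R)$. Hence $g_n$ is finite, and changing one $x_i$ changes each term
by a factor between $c\delta$ and $1/(c\delta)$. This is~(c). For~(a), note that
$\E_{Q_n}[e^{g_n}]$ is the mean of $f$ under $\DD^{\otimes n}(Q_n)\in\SS_n$, and
apply~\eqref{eq:first_order}. For~(b), keep only the term $y^n=x^n$. This gives
$g_n\ge\log f+n\log(1-\delta)$ on $\supp(P)^n$, and
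$\E_{P^{\otimes n}}[\log f]=D(P^{\otimes n}\|Q^*)$.
\end{proof}

\subsection{Lipschitz functions on nearby type classes}

\begin{lemma}\label{lem:types}
Let $g:\XX^n\to\R$ be $L$-Lipschitz, $P\in\PP(\XX)$ and $\eta>0$. If $V\in\TT_n$
satisfies $\frac12\|V-P\|_1\le\eta$, then the fraction of strings in $T_{n,V}$ on
which $g<\E_{P^{\otimes n}}[g]-2nL\eta$ is at most $(n+1)^{|\XX|}e^{-2n\eta^2}$.
\end{lemma}

\begin{proof}
Pass from $P^{\otimes n}$ to $V^{\otimes n}$ one factor at a time. Each step
changes the mean of $g$ by at most $L\cdot\frac12\|V-P\|_1\le L\eta$. The strings
in question thus satisfy $g<\E_{V^{\otimes n}}[g]-nL\eta$, and
by~\eqref{eq:mcdiarmid} their total $V^{\otimes n}$-probability is at most
$e^{-2n\eta^2}$. Divide by $V^{\otimes n}(T_{n,V})$ and
use~\eqref{eq:type_bound}.
\end{proof}

\subsection{Verifying type stability}

The next lemma is needed only for the second half of Theorem~\ref{thm:main}.

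\begin{lemma}\label{lem:stability}
If $\FF$ obeys Axioms~III and~V, each $\FF_n$ is convex, and $\FF_1$ is closed,
then $\FF$ obeys Axiom~IV.
\end{lemma}

\begin{proof}
Averaging over $y$ in Axiom~V shows, by convexity, that discarding the last
symbol maps $\FF_n$ into $\FF_{n-1}$. Together with Axiom~III, this implies that
all single-symbol marginals of elements of $\FF_n$ lie in $\FF_1$.

Let $P\notin\FF_1$. Since $\FF_1$ is closed and convex, there is $h:\XX\to\R$
with $\E_Q[h]\le0<\E_P[h]$ for all $Q\in\FF_1$. Since $W$ has rank $|\XX|$, we
can write $h(x)=\sum_yW(y|x)u(y)$ for some $u:\YY\to\R$. After multiplying $h$
and $u$ by a small positive constant, we may assume that $1+u>0$, hence $1+h>0$,
and that $2\gamma\coloneqq\E_P[\log(1+h)]>0$.

We claim that $M_n\coloneqq\prod_{i=1}^n(1+h(X_i))$ has mean at most $1$ whenever
$X^n\sim Q_n\in\FF_n$. For $n=1$ this is the choice of $h$. For $n\ge2$, with
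$Y_n$ as in Axiom~V,
\[
\E[M_n]\overset{\text{(i)}}{=}\E\big[(1+u(Y_n))\,M_{n-1}\big]
\overset{\text{(ii)}}{\le}\E[1+u(Y_n)]
=1+\E[h(X_n)]\overset{\text{(iii)}}{\le}1\,.
\]
Here, (i)~holds because $\E[u(Y_n)\,|\,X^n]=h(X_n)$. In~(ii) we used
$\E[M_{n-1}\,|\,Y_n]\le1$, which follows from Axiom~V and the induction
hypothesis. Finally, (iii)~holds because the law of $X_n$ lies in $\FF_1$.

Choose $\delta>0$ such that $\E_V[\log(1+h)]\ge\gamma$ whenever
$\frac12\|V-P\|_1\le\delta$. On strings of such a type $V$ we have
$M_n\ge e^{n\gamma}$, so Markov's inequality gives
\begin{equation}\label{eq:exp_stability}
\Pr_{X^n\sim Q_n}\big\{\tfrac12\|V_{X^n}-P\|_1\le\delta\big\}\le e^{-n\gamma}
\qquad\text{for all $n$ and all $Q_n\in\FF_n$.}
\end{equation}
Hence no $P\notin\FF_1$ meets the condition in Axiom~IV.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Condition (c$'$) implies~(c), and also Axiom~III for $\RR$. By
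Lemma~\ref{lem:stability}, (a$'$) and~(c$'$) then imply~(a). It therefore
suffices to prove~\eqref{eq:main} under (a), (b) and~(c).

\paragraph{Converse.}
Let $P\in\RR_1$ and $Q_n\in\co(\SS_n)$, and let $A$ be a test with
$\alpha_n(A)\le\e$. Then $p\coloneqq\E_{P^{\otimes n}}[A]\ge1-\e$ by Axiom~II,
and $q\coloneqq\E_{Q_n}[A]\le\beta_n(A)$. Data processing gives
\[
D(P^{\otimes n}\|Q_n)\ge p\log\frac pq+(1-p)\log\frac{1-p}{1-q}
\ge(1-\e)\log\frac1{\beta_n(A)}-\log2\,.
\]
Optimising over $Q_n$ and $A$, dividing by $n$, and letting $n\to\infty$ and then
$\e\to0^+$, we obtain $\stein(\RR\|\SS)\le D^\infty(P\|\co(\SS))$.

\paragraph{Achievability.}
Fix a real number $\lambda<\inf_{P\in\RR_1}D^\infty(P\|\co(\SS))$. For
$U\subseteq\PP(\XX)$ and $A\subseteq\XX^n$, put
\[
r_n(U,A)\coloneqq\sup_{P_n\in\RR_n}\ \sum_{V\in\TT_n\cap U}P_n(T_{n,V})\,
\frac{|T_{n,V}\setminus A|}{|T_{n,V}|}\,.
\]
This is the worst-case probability, under the null hypothesis, that the data have
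type in $U$ and fall outside $A$ after a uniformly random permutation. We claim
that every $P\in\PP(\XX)$ has an open neighbourhood $U$ in $\PP(\XX)$, and sets
$A_n\subseteq\XX^n$, such that
\begin{equation}\label{eq:local}
\beta_n(A_n)\le e^{-n\lambda}\quad\text{for all $n$,}\qquad\quad
\lim_{n\to\infty}r_n(U,A_n)=0\,.
\end{equation}
With $R$ and $c$ as in Axiom~I for $\SS$, there are three cases.

\begin{enumerate}[1.]
\item \emph{$P\notin\RR_1$.} Take $A_n\coloneqq\emptyset$. Axiom~IV with $K=1$
provides an open ball $U$ around $P$ such that $r_n(U,\emptyset)<1/n$ for all
large $n$.

\item \emph{$P\in\RR_1$ and $\supp(P)\not\subseteq\supp(R)$.} Take
$U\coloneqq\{V:\supp(V)\not\subseteq\supp(R)\}$ and
$A_n\coloneqq\XX^n\setminus\supp(R)^n$. Then $\beta_n(A_n)=0$ and $r_n(U,A_n)=0$.

\item \emph{$P\in\RR_1$ and $\supp(P)\subseteq\supp(R)$.} Choose first
$\delta\in(0,1)$ and then $\eta>0$ so small that, with $L=\log\frac1{c\delta}$,
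\[
\lambda<D^\infty(P\|\co(\SS))+\log(1-\delta)-2L\eta\,.
\]
With $g_n$ from Lemma~\ref{lem:key}, take $A_n\coloneqq\{g_n\ge n\lambda\}$ and
$U\coloneqq\{V:\frac12\|V-P\|_1<\eta\}$. Lemma~\ref{lem:key}(a) and Markov's
inequality give $\beta_n(A_n)\le e^{-n\lambda}$. For all large $n$,
Lemma~\ref{lem:key}(b) gives $n\lambda\le\E_{P^{\otimes n}}[g_n]-2nL\eta$, and
then Lemmas~\ref{lem:key}(c) and~\ref{lem:types} give
$r_n(U,A_n)\le(n+1)^{|\XX|}e^{-2n\eta^2}$.
\end{enumerate}

This proves~\eqref{eq:local}. Since $\PP(\XX)$ is compact, it is covered by
finitely many of these neighbourhoods, say $U^1,\dots,U^m$, with associated sets
$A_n^1,\dots,A_n^m$. The union $B_n\coloneqq\bigcup_jA_n^j$ satisfies
\[
\beta_n(B_n)\le m\,e^{-n\lambda}\,,\qquad
r_n(\PP(\XX),B_n)\le\sum_{j=1}^mr_n(U^j,A_n^j)\xrightarrow[n\to\infty]{}0\,.
\]

It remains to use~(c). If $\RR$ obeys Axiom~III+, use the test $B_n$. If $\SS$
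obeys Axiom~III, permute the data uniformly at random and then use $B_n$; the
permutation maps $\SS_n$ into $\co(\SS_n)$, so it does not increase the type~II
error. In both cases the type~I error equals $r_n(\PP(\XX),B_n)$, and the type~II
error is at most $m\,e^{-n\lambda}$. Hence, for every $\e>0$, we have
$\beta_\e(\RR_n\|\SS_n)\le m\,e^{-n\lambda}$ for all large $n$. As $m$ does not
depend on $n$, this gives $\stein(\RR\|\SS)\ge\lambda$. Letting $\lambda$
increase to the right-hand side of~\eqref{eq:main}, which may be infinite,
completes the proof. \qed

\begin{rem}
The proof uses neither the closedness of $\RR_1$ in~(a) nor Axiom~I for $\RR$
in~(a$'$). Moreover, under~(a$'$) and~(c$'$) the type~I error of our test decays
exponentially, since~\eqref{eq:exp_stability} can replace the bound $1/n$ in
case~1.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Chernoff} H.~Chernoff, Large-sample theory: parametric case,
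\emph{Ann. Math. Statist.} \textbf{27}, 1 (1956).

\bibitem{Lami} L.~Lami, A doubly composite Chernoff--Stein lemma and its
applications, arXiv:2510.06342 (2025).

\bibitem{BP} F.~G.~S.~L.~Brand\~ao and M.~B.~Plenio, A generalization of quantum
Stein's lemma, \emph{Commun. Math. Phys.} \textbf{295}, 791 (2010).

\bibitem{HY} M.~Hayashi and H.~Yamasaki, The generalized quantum Stein's lemma
and the second law of quantum resource theories, \emph{Nat. Phys.} \textbf{21},
1988 (2025).

\bibitem{GQSL} L.~Lami, A solution of the generalized quantum Stein's lemma,
\emph{IEEE Trans. Inf. Theory} \textbf{71}, 4454 (2025).

\bibitem{Gao} L.~Gao, A generalized quantum Stein lemma on von Neumann algebras,
arXiv:2610.02134 (2026).

\bibitem{MSR} G.~Mazzola, D.~Sutter and R.~Renner, Robust generalized quantum
Stein's lemma, arXiv:2605.16500 (2026).

\bibitem{GLHL} F.~Girardi, K.-Y.~Lee, M.~Hayashi and L.~Lami, Generalised quantum
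Stein's lemma more robust than ever, arXiv:2609.17309 (2026).

\bibitem{SS} L.~Schmitt and D.~Sutter, The regularized channel R\'enyi divergence
is continuous, arXiv:2609.29885 (2026).

\bibitem{Li} J.~Q.~Li, \emph{Estimation of Mixture Models}, PhD thesis, Yale
University (1999).

\bibitem{GHK} P.~Gr\"unwald, R.~de Heide and W.~Koolen, Safe testing,
\emph{J. R. Stat. Soc. B} \textbf{86}, 1091 (2024).

\bibitem{LRR} M.~Larsson, A.~Ramdas and J.~Ruf, The numeraire e-variable and
reverse information projection, \emph{Ann. Statist.} \textbf{53}, 1015 (2025).

\bibitem{PV} Y.~Polyanskiy and S.~Verd\'u, Empirical distribution of good channel
codes with nonvanishing error probability, \emph{IEEE Trans. Inf. Theory}
\textbf{60}, 5 (2014).

\bibitem{PW} Y.~Polyanskiy and Y.~Wu, Wasserstein continuity of entropy and outer
bounds for interference channels, \emph{IEEE Trans. Inf. Theory} \textbf{62},
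3992 (2016).

\bibitem{LHV} J.~Liu, R.~van Handel and S.~Verd\'u, Second-order converses via
reverse hypercontractivity, \emph{Math. Stat. Learn.} \textbf{2}, 103 (2019).

\bibitem{Piani} M.~Piani, Relative entropy of entanglement and restricted
measurements, \emph{Phys. Rev. Lett.} \textbf{103}, 160504 (2009).

\bibitem{BHLP} F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow, J.~R.~Lee and Y.~Peres,
Adversarial hypothesis testing and a quantum Stein's lemma for restricted
measurements, \emph{IEEE Trans. Inf. Theory} \textbf{66}, 5037 (2020).

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding
Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge University Press
(2011).

\bibitem{McDiarmid} C.~McDiarmid, On the method of bounded differences, in
\emph{Surveys in Combinatorics, 1989}, Cambridge University Press, pp.~148--188.

\end{thebibliography}

\end{document}
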